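\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title{Branched Integration as Integration over Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A Fredholm section of a polyfold bundle can in general be made transversal only by a multivalued perturbation. The resulting solution set $S$ is locally a finite union of weighted manifolds, divided by a finite group. Hofer, Wysocki and Zehnder showed in \cite{HWZ} that a differential form defines a canonical measure on such a set and that Stokes' theorem holds. Their theory is developed further in \cite[Chapter 9]{Book}. The branches may meet in very irregular sets, and the branches of overlapping charts need not match. We shall show that branched integration is nevertheless ordinary integration. There are a compact oriented manifold $M$, a map $\phi$ from $M$ into the polyfold and an integer $N$ such that
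$$\int_S\omega=\frac1N\int_M\phi^*\omega,\qquad \int_{\partial S}\tau=\frac1N\int_{\partial M}\phi^*\tau$$
for \emph{all} forms $\omega$ and $\tau$, closed or not. The canonical measures are therefore push-forwards from $M$, and the branched Stokes theorem is the classical one. If $M$ is allowed to be an integral singular cycle and the isotropy groups can be linearized, we also determine the smallest $N$. Two examples show that the linearity cannot be dropped, and that $\phi$ cannot in general take its values in $S$.

The closest earlier results are homological. Cieliebak, Mundet i Riera and Salamon \cite{CRS} associate rational homology classes with weighted branched submanifolds in the presence of a global group action. McDuff \cite[Proposition 3.25]{Mc} constructs a singular fundamental class for her more structured branched manifolds, which computes the integrals of closed forms. For polyfold solution sets, McDuff and Wehrheim \cite{MW} construct a fundamental class in rational \v Cech homology, and Schmaltz \cite{Sch} expresses the integrals of closed forms pulled back from an orbifold as intersection numbers. Our identities hold before passing to homology, and they control the denominators.

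Several of our tools are classical. The identification of chains having the same integrals goes back to de Rham \cite{dR}, and the passage from cycles to manifolds rests on Thom's theorem \cite{Thom}. Proposition \ref{flat} uses the partition of unity from Whitney's extension theorem. The involution in Section \ref{ex2} adapts a device of Bessaga \cite{Be}.

\subsection{Background Material}

We keep the terminology of \cite{HWZ}. Our ep-groupoids $X$ have paracompact Hausdorff orbit spaces $|X|$. They may be modelled on arbitrary sc-Banach spaces, since we shall not use sc-smooth partitions of unity on $X$. A {\bf uniformizer} at $x$ is an open neighborhood $U$ carrying the natural representation $g\mapsto\varphi_g$ of the isotropy group $G_x$, so that $|U|=U/G_x$. A {\bf chart} at a smooth point $x$ identifies a neighborhood of $x$ with a neighborhood of $0$ in the image of an sc-smooth retraction $r$. Here $r$ is defined near $0$ in a partial quadrant $C=\{v_1\ge0,\dots,v_k\ge0\}$ of an sc-Banach space $E$, and maps each face $\{v_j=0\}$ into itself. Splicing cores provide such charts.

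Throughout, $\Theta:X\to\Q^+$ is an oriented branched ep-subgroupoid of dimension $n\geq1$ with compact orbit space $S=|\supp\Theta|$. Thus in a uniformizer $U$ we have $\Theta(y)=\sum_{y\in M_i}\sigma_i$ for finitely many properly embedded oriented $n$-dimensional submanifolds $M_i$ in good position, with positive rational weights $\sigma_i$. At almost every point of a branch, all branches through the point have the same tangent space (see Section \ref{null}). We only need that, almost everywhere, the weighted sum of their orientations is independent of the branching structure and is preserved by morphisms. This holds for the orientations of \cite{HWZ}, and for the more general ones of \cite{Book}.

For a Borel set $A\subset|U|$ with preimage $\tilde A\subset U$, the canonical measures are
\begin{equation}\label{meas}
\mu_\omega(A)=\frac1{\sharp G_x}\sum_i\sigma_i\int_{\tilde A\cap M_i}\omega,\qquad
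\mu^\partial_\tau(A)=\frac1{\sharp G_x}\sum_i\sigma_i\int_{\tilde A\cap\partial M_i}\tau .
\end{equation}
Their total masses are denoted by $\int_S\omega$ and $\int_{\partial S}\tau$.

\begin{rem}
In \cite{HWZ} one divides by the order of the effective part of $G_x$. If the order $e$ of the ineffective part is locally constant along $S$, this gives \eqref{meas} for $e\Theta$, so our results apply. In general $e$ is not locally constant. For example, let $\Z_2$ act fiberwise by $-1$ on a splicing core over $\R$ whose fibers jump from points to lines. On its zero section the local formulas with the effective part disagree, which is why we use the full group.
\end{rem}

We allow $\omega$ and $\tau$ to be {\bf test forms}. These are morphism invariant alternating multilinear functions on $(\oplus_kTX)_\infty$ which are continuous with respect to convergence on all levels. Every sc-differential form on $X_\infty$ is a test form.

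A map from a finite dimensional domain into $X$ is {\bf smooth} if it is smooth into every level. Two smooth simplices $\Delta^k\to X$ are identified if they are the source and the target of a smooth map from $\Delta^k$ into the morphism space. For a subring $R\subset\Q$, an {\bf $R$-chain} is a finite $R$-linear combination of such classes. Its {\bf carrier} is the union of the images of its simplices in $|X|$.

A map $\phi:M\to|X|$ from a manifold is {\bf locally liftable} if locally it is induced by smooth maps into $X$. Two lifts differ by locally constant elements of an isotropy group on an open dense set, so $\phi^*\omega$ is well defined. If the lifts come with smooth morphism-valued transition maps satisfying the cocycle condition, then $\phi$ is a {\bf generalized map} into $X$, that is, an sc-smooth map in the sense of polyfold theory.

\begin{defn}
A point $y\in\supp\Theta$ is {\bf regular} if, near $y$, the branches through $y$ coincide and are fixed pointwise by $G_y$. Its {\bf multiplicity} is
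$$m(y)=\frac1{\sharp G_y}\Bigl|\sum_{y\in M_i}\pm\sigma_i\Bigr|,$$
where the signs compare the orientations. By compactness there are finitely many multiplicities. We denote their least common denominator by $N_\Theta$.
\end{defn}

For the orientations of \cite{HWZ} we simply have $m(y)=\Theta(y)/\sharp G_y$. The number $N_\Theta$ does not involve the individual weights $\sigma_i$, nor the isotropy at points which are not regular.

\begin{defn}
An ep-groupoid is {\bf linear at} the smooth point $x$ if, in some chart at $x$, the group $G_x$ acts through linear sc-automorphisms of $E$ which preserve $C$ and commute with $r$. It is {\bf $R$-linear} if at every smooth point $x$ it is linear or $\sharp G_x$ is invertible in $R$.
\end{defn}

Every ep-groupoid is $\Q$-linear. M-polyfolds are $\Z$-linear, and so are finite dimensional orbifolds by Bochner's linearization theorem.

\subsection{Main Results for Ep-Groupoids}

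The first theorem requires no linearity.

\begin{thm}[{\bf Representation by a Manifold}]\label{A}
Let $W\subset|X|$ be an open neighborhood of $S$. There exist an integer $N\ge1$, a compact oriented smooth $n$-manifold $M$ with boundary, and a generalized map $\phi$ from $M$ into $X$ with $\phi(M)\subset W$ and $\phi(\partial M)\subset|\partial X|$, such that
$$\mu_\omega(A)=\frac1N\int_{\phi^{-1}(A)}\phi^*\omega,\qquad
\mu^\partial_\tau(A)=\frac1N\int_{\partial M\cap\phi^{-1}(A)}\phi^*\tau$$
for all test forms $\omega,\tau$ of degrees $n,n-1$ and all Borel sets $A\subset|X|$. The singular homology class
$$[S]=\tfrac1N\phi_*[M]\in H_n(W,W\cap|\partial X|;\Q)$$
is the same for all such triples $(N,M,\phi)$.
\end{thm}

Since $\phi^*$ commutes with $d$, Stokes' theorem on $M$ gives $\int_Sd\tau=\int_{\partial S}\tau$ for every sc-differential $(n-1)$-form $\tau$.

In the next theorem, a functor is called {\bf face preserving} if it maps every local face into a local face. The identity is face preserving, and so is every functor defined on an ep-groupoid without boundary.

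\begin{thm}[{\bf Optimal Denominators}]\label{B}
Let $R\subset\Q$ be a subring.
\begin{itemize}
\item[(1)] Assume that all multiplicities lie in $R$. Let $F:X\to Y$ be a face preserving sc-smooth functor into an $R$-linear ep-groupoid, and let $W$ be an open neighborhood of $|F|(S)$. Then there is an $R$-chain $c$ carried by $W$, with $\partial c$ carried by $|\partial Y|$, such that
$$\int_SF^*\omega=\int_c\omega,\qquad\int_{\partial S}F^*\tau=\int_{\partial c}\tau$$
for all test forms on $Y$.
\item[(2)] Conversely, if some $R$-chain $c$ in $X$ satisfies $\int_S\omega=\int_c\omega$ for all test forms, then all multiplicities lie in $R$.
\end{itemize}
\end{thm}

In particular, if $X$ is $\Z$-linear, then $N\int_S$ is integration over an integral relative cycle if and only if $N_\Theta$ divides $N$.

By Thom's theorem (\cite[Chapter III]{Thom}; see \cite[\S15]{CF} for pairs) there are positive integers $\kappa_n$, with $\kappa_n=1$ for $n\le6$, having the following property. If $(P,Q)$ is a finite polyhedral pair and $\xi\in H_n(P,Q;\Z)$, then $\kappa_n\xi=g_*[M]$ for a compact oriented smooth $n$-manifold $M$ and a continuous map $g:(M,\partial M)\to(P,Q)$.

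\begin{cor}\label{cor}
Let $F:X\to Y$ be a face preserving sc-smooth functor into a $\Z$-linear ep-groupoid. Then there are a compact oriented $n$-manifold $M$ and a locally liftable map $\phi:(M,\partial M)\to(|Y|,|\partial Y|)$ such that, with $N=\kappa_nN_\Theta$,
$$N\int_SF^*\omega=\int_M\phi^*\omega,\qquad N\int_{\partial S}F^*\tau=\int_{\partial M}\phi^*\tau$$
for all test forms. If $F=\id$ and $n\le6$, no smaller $N$ is possible.
\end{cor}

For $n\ge7$ we do not determine the best $N$ for manifolds. For $n=1$ one can arrange $\phi(M)\subset S$ in Theorem \ref{A}. The following theorem shows that this fails in all higher dimensions, and that Theorem \ref{B} fails without linearity.

\begin{thm}[{\bf Sharpness}]\label{C}\mbox{}
\begin{itemize}
\item[(1)] For every $n\ge2$ there is a compact oriented $n$-dimensional branched submanifold $S$ of $X=S^2\times T^{n-2}\times\C$ such that $[S]\neq0$ in $H_n(X;\Q)$, whereas the map $H_n(S;\Q)\to H_n(X;\Q)$ in singular homology is zero. It is the solution set of a transversally perturbed Fredholm section.
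\item[(2)] There are an sc-smooth involution of $S^2\times E$, with $E$ an sc-Hilbert space, and a compact oriented two-dimensional branched ep-subgroupoid of the associated translation groupoid with $N_\Theta=1$, such that no $\Z$-chain $c$ satisfies $\int_S\omega=\int_c\omega$ for all sc-differential forms $\omega$.
\end{itemize}
\end{thm}

By (1), the class $[S]$ need not be carried by any space with a singular fundamental class which maps into $S$, such as a branched manifold in the sense of \cite{Mc}.

\subsection{Applications to Polyfold Fredholm Sections}

An equivalence of ep-groupoids preserves the measures \eqref{meas}, and it carries a triple $(N,M,\phi)$ to another such triple. Hence every oriented compact branched suborbifold of a polyfold $Z$ has a well defined class $[S]\in H_n(Z,\partial Z;\Q)$.

Assume that $\partial Z=\emptyset$, and let $S$ be the solution set of a transversal perturbation of a proper oriented Fredholm section of index $n$. By Theorem \ref{A}, the invariant $[\omega]\mapsto\int_S\omega$ is $1/N$ times integration over a closed oriented manifold mapped into $Z$. In applications the forms are pulled back by an sc-smooth map $F$ from $Z$ to a finite dimensional orbifold. In this situation Theorem \ref{B} requires no linearity of $Z$. Together with Proposition \ref{acyc}, it shows that $N_\Theta F_*[S]$ comes from integral homology.

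\section{Smooth Chains}

\subsection{Measures and Null Chains}\label{null}

A $k$-chain $c=\sum a_j\alpha_j$ and a test $k$-form $\omega$ define a signed measure on $|X|$ by
$$\mu^c_\omega(A)=\sum a_j\int_{|\alpha_j|^{-1}(A)}\alpha_j^*\omega.$$
We call $c$ {\bf null over} an open set $V$ if all these measures vanish on $V$, and {\bf null} if this holds for $V=|X|$. We write $c\simeq c'$ if $c-c'$ is null. Similarly, $c\simeq S$ and $c\simeq\partial S$ mean that $c$ has the measures \eqref{meas}.

Test forms can be multiplied by continuous functions on $|X|$. Hence the measures are determined by the integrals of all test forms. For the same reason, a test form defined only near a compact set agrees near this set with a global one. The relation $\simeq$ is preserved by sc-smooth functors, and subdivision does not change the measures.

Let $U$ be a uniformizer with group $G$. The source map makes $t^{-1}(U)$ a principal $G$-covering of the saturation of $U$. So a simplex carried by $|U|$ has a representative in $U$, unique up to $G$. For a chain $c$ carried by $|U|$ we put $\Nm c=\sum_{g\in G}\varphi_g\tilde c$, where $\tilde c$ is any representative in $U$. Averaging forms over $G$ shows that $c$ is null over $|V|$, for an invariant open $V\subset U$, if and only if $\Nm c$ is null over $V$ as a chain in the M-polyfold $U$.

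We shall use the following observation. In a chart, let $\Sigma=u(D)$ be a {\bf graph}. This means that $D\subset\R^k$ is open, $u$ is smooth, and $\lambda\circ u=\id$ for a bounded linear map $\lambda:E_0\to\R^k$. If $\alpha$ is a smooth map from a $k$-dimensional domain, then $\alpha=u\circ\lambda\circ\alpha$ on $\alpha^{-1}(\Sigma)$. The derivatives agree at all density points of this set, so that
\begin{equation}\label{ae}
D\alpha=D(u\circ\lambda\circ\alpha)\quad\text{almost everywhere on }\alpha^{-1}(\Sigma).
\end{equation}

\begin{lem}\label{bdry}
If $c$ is null over $V$, then so is $\partial c$.
\end{lem}

\begin{proof}
The assertion is local. We subdivide, discard the simplices which miss a small neighborhood of the point in question, and apply $\Nm$. So we may assume that $c$ is a $(k+1)$-chain in a chart with trivial group. Denote its carrier by $A$.

Let $\lambda:E_0\to\R^k$ be bounded and linear. Let $f$ be a smooth function of finitely many bounded linear functionals with $A\cap\supp f\subset V$. Then
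$$\int_{\partial c}f\,\lambda^*\vol=\int_cdf\wedge\lambda^*\vol=0.$$
Such functions are uniformly dense in $C_c(A\cap V)$: approximate on $A$ by the Stone--Weierstrass theorem, and compose with a function close to the identity which vanishes near $0$. Hence $\mu^{\partial c}_{\lambda^*\vol}$ vanishes on $V$.

Now let $\omega$ be any test $k$-form. The points at which a simplex of $\partial c$ is not an immersion contribute nothing, so $\mu^{\partial c}_\omega$ is concentrated on countably many graphs $\Sigma=u(D)$. By \eqref{ae}, its restriction to $\Sigma$ equals $\mu^{\partial c}_{\lambda^*\vol}$ multiplied by the function $(u^*\omega/\vol)\circ\lambda$. Therefore it vanishes on $V$.
\end{proof}

We can now verify that \eqref{meas} is consistent for test forms. By \eqref{ae}, two branches are tangent at almost every common point. So the measure $\sum\sigma_i\,\omega|M_i$ on $U$ is determined by the weighted sums of the orientations. It is therefore independent of the branching structure and invariant under morphisms. If $V\subset U$ is a small uniformizer at $y$, the preimage of $|V|$ in $U$ consists of $\sharp G_x/\sharp G_y$ disjoint translates of $V$. Hence the formulas for $\mu_\omega$ agree on overlaps.

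Triangulating compact pieces of the branches, we see that locally $\mu_\omega$ is the measure of a $\Q$-chain carried by $S$. The boundary of this chain locally has the measures $\mu^\partial_\tau$. These agree on overlaps by Lemma \ref{bdry}.

\subsection{Cutting Chains}\label{cutting}

A function on a compact set $A\subset|X|$ of smooth points is called {\bf smooth} if, on the preimage of $A$ in $X$, it is locally the restriction of an sc-smooth function.

\begin{lem}\label{cut}
Given $|x|\in A$ and a neighborhood $W$ of $|x|$, there is a smooth function $f\ge0$ on $A$ with $f(|x|)>1$ which vanishes outside $W$.
\end{lem}

\begin{proof}
Take a uniformizer $U$ in a chart at $x$, and an invariant open neighborhood $V$ of $x$ such that the closure of $|V|$ lies in $|U|\cap W$. The preimage $\tilde A\subset U$ of $A\cap\overline{|V|}$ is compact, and $0\notin\tilde A\setminus V$. So there is a bounded linear map $\lambda:E_0\to\R^p$ with $|\lambda|>1$ on $\tilde A\setminus V$. Let $\beta\ge0$ be smooth and supported in the unit ball of $\R^p$, with $\beta(0)>1$. The invariant function $\sum_g\beta\circ\lambda\circ\varphi_g$ vanishes near $\tilde A\setminus V$. Define $f$ by this function on $A\cap|V|$, and by $0$ elsewhere.
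\end{proof}

Let $f=(f_1,\dots,f_m)$ be smooth on the carrier of an $R$-chain $c$. For $\theta\in(0,1)^m$ put
\begin{equation}\label{Dj}
D_j=\{s\in\R^m\mid s_j\ge\theta_j,\ s_l\le\theta_l\text{ for }l<j\}.
\end{equation}
By Sard's theorem, for almost every $\theta$ the preimage of $D_j$ in each simplex is a compact manifold with corners, and the preimage of $\partial D_j$ has measure zero. Triangulating the former preimages gives an $R$-chain $c|D_j$ whose measures are those of $c$ restricted to $f^{-1}(D_j)$.

\subsection{Null Cycles}

\begin{prop}[{\bf Acyclicity}]\label{acyc}
Let $Y$ be $R$-linear and let $W\subset|Y|$ be open. Every null $R$-cycle carried by $W$ is the boundary of a null $R$-chain carried by $W$. The same holds with $W\cap|\partial Y|$ in place of $W$.
\end{prop}

\begin{proof}
All constructions below preserve $\partial Y$, so we treat both assertions together. We use induction on the dimension $k$, for all $W$ simultaneously. A null $0$-chain is zero, because continuous functions separate points. Let $k\ge1$. Call an open set $V\subset W$ \emph{good} if every null $k$-cycle carried by $V$ bounds a null chain carried by $W$.

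Every smooth point $|y|\in W$ has a good neighborhood. Indeed, take a chart at $y$ and a uniformizer $U$ with $|U|\subset W$. The homotopy $h(t,q)=r(tq)$ contracts a small invariant neighborhood $V$ to $y$ inside $U$. Let $z$ be a null cycle carried by $|V|$.

If $Y$ is linear at $y$, we choose the chart so that $h$ is equivariant. Then the prism operator $P$ of $h$ acts on our chains. We have
$$\int_{Pz}\omega=\pm\int_z\int_0^1\iota_{\partial_t}h^*\omega\,dt=0,$$
since the inner integral is a test form over $|V|$. So $Pz$ is null. Its boundary differs from $z$ by a cycle which is a multiple of the constant simplex, and such a cycle bounds a constant, hence null, chain. If instead $\sharp G_y$ is invertible in $R$, we apply this argument to $\Nm z$ with the trivial group, project, and divide by $\sharp G_y$.

Since carriers are compact, it remains to show that the union of two good sets $V_1$ and $V_2$ is good. Let $z$ be a null cycle carried by $V_1\cup V_2$. The standard homotopy between $z$ and its subdivisions consists of $(k+1)$-simplices which factor through $k$-simplices, so it is null. We may therefore assume that $z=z_1+z_2$ with $z_i$ carried by $V_i$.

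As $z_1\simeq-z_2$, the measures of $z_1$ are supported in the intersection of the two carriers. Lemma \ref{cut} gives a smooth function on the carrier of $z_1$ which exceeds $1$ on this intersection and vanishes outside $V_1\cap V_2$. Cutting $z_1$ along a generic level of this function yields a chain $w\simeq z_1$ carried by $V_1\cap V_2$. After replacing $z_1$ and $z_2$ by $z_1-w$ and $z_2+w$, both are null.

By Lemma \ref{bdry}, $\partial z_1=-\partial z_2$ is a null cycle, and it is carried by $V_1\cap V_2$. By induction it equals $\partial e$ for a null chain $e$ carried by $V_1\cap V_2$. Thus $z=(z_1-e)+(z_2+e)$ is a sum of null cycles carried by $V_1$ and by $V_2$.
\end{proof}

\section{Local Branching Structures}

Even if all multiplicities are integers, there need not be a local branching structure with integer weights. In this section we replace the branches by an integral combination of other smooth maps, some of which cancel each other.

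Let $B$ be a compact convex polytope with nonempty interior in an oriented $n$-dimensional vector space, and let $Z\subset B$ be closed. For smooth maps on $B$ we write $u\equiv_Zv$ if they have the same Taylor series at every point of $Z$. The equivalence classes are the {\bf Taylor fields} along $Z$. Suppose that a finite group $K$ acts on the target. For a finite formal sum $t=\sum a_uu$ with rational coefficients, let $\rho_Z(t)$ be its image in the $\Q$-vector space whose basis is the set of $K$-orbits of Taylor fields along $Z$. We call $t$ {\bf $R$-integral} if $B$ is a finite union of closed sets $Z$ for which $\rho_Z(t)$ has coefficients in $R$. This property is preserved by composition with equivariant smooth maps.

\subsection{Packets of Branches}

\begin{prop}\label{packets}
Assume that all multiplicities lie in $R$, and let $x\in\supp\Theta$. Then there are finitely many {\bf packets} $(B,B^\partial,K,t)$ with the following properties. Here $B$ is a polytope as above, $B^\partial$ is a union of facets of $B$, and $K$ is a subgroup of $G_x$.
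\begin{itemize}
\item[(1)] The sum $t=\sum a_uu$ is $K$-invariant and $R$-integral. Its maps $u:B\to\supp\Theta$ have their images in a prescribed neighborhood of $x$.
\item[(2)] All maps of a packet send a given facet in $B^\partial$ into the same local face of $X$.
\item[(3)] Over a neighborhood of $|x|$, the sum over the packets of the chains $t|B$ has the measures $\mu_\omega$, and the sum of the chains $t|B^\partial$ has the measures $\mu_\tau^\partial$.
\end{itemize}
\end{prop}

\begin{proof}
We work in a chart at $x$ and put $G=G_x$. We may assume that all branches contain $x$. Replace them by all their translates, with the weights divided by $\sharp G$. Then $G$ permutes the weighted oriented branches. Two branches with different tangent spaces at $x$ meet, near $x$, in a nowhere dense subset of each. Otherwise they would be tangent at points converging to $x$, and hence at $x$.

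We construct one packet for each $G$-orbit of tangent spaces $L=T_xM_i$. Let $I_L$ index the branches tangent to $L$ at $x$. Let $H\subset G$ be the stabilizer of $L$, and let $K$ be the kernel of the action of $H$ on $L$.

By Lemma \ref{faces} there are coordinates $v_j$, $j\in J$, which are independent on $L$, define the cone $L\cap C$, and are boundary coordinates on every $M_i$ with $i\in I_L$. Choose a bounded projection $\lambda_0:E_0\to L$ with $v_j\circ\lambda_0=v_j$ for $j\in J$, and put
$$\lambda=\frac1{\sharp H}\sum_{h\in H}(T\varphi_h|L)^{-1}\circ\lambda_0\circ\varphi_h .$$
This map is $H$-equivariant. On each $M_i$ with $i\in I_L$, every summand has derivative $\id_L$ at $x$, and maps each face into the facet of $L\cap C$ tangent to it. The same is then true of $\lambda$. After shrinking the uniformizer, $\lambda$ therefore maps each of these branches diffeomorphically onto a neighborhood of $0$ in $L\cap C$. Let $u_i$ be the inverse, restricted to a small $H$-invariant convex polytope $D$ which is a neighborhood of $0$ in $L\cap C$.

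Choose an invariant inner product on $L$, and an interior point $b_0$ of $D$ whose stabilizer in $H$ is $K$. Put
$$B=\{b\in D\mid |b-b_0|\le|b-hb_0|\text{ for all }h\in H\},\qquad
t=\frac1{\sharp K}\sum_{i\in I_L}\epsilon_i\sigma_i\,u_i|B ,$$
where $\epsilon_i=\pm1$ compares the orientation of $M_i$ with a fixed orientation of $L$. Let $B^\partial$ be the union of the facets of $B$ lying in $\partial(L\cap C)$. Then $t$ is $K$-invariant, and (2) holds.

The bisectors which define $B$ pass through the interior of $L\cap C$. Hence the translates of $B$ and of $B^\partial$ under $H/K$ tile $D$ and $D\cap\partial(L\cap C)$, up to sets of measure zero. Since forms are invariant and $[G:H][H:K]/\sharp G=1/\sharp K$, formula \eqref{meas} gives (3).

It remains to show that $t$ is $R$-integral. Remove from $B$ the following closed nowhere dense sets:
\begin{itemize}
\item $\partial B$ and the topological boundaries of the sets $\{u_i=u_l\}$;
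\item the sets $u_i^{-1}(M_l)$ with $i\in I_L$ and $l\notin I_L$;
\item the fixed sets of the elements of $H\setminus K$.
\end{itemize}
Let $b$ be a remaining point and let $y=u_i(b)$. All branches through $y$ belong to $I_L$ and coincide near $y$. If $\varphi_g(y)=y$, then $\varphi_gM_i$ is one of them, so $g\in H$. Since $g$ fixes $b$, we have $g\in K$. Then $\varphi_g\circ u_i$ is one of the $u_l$, and so it agrees with $u_i$ near $b$. Thus $y$ is regular and $G_y\subset K$. The total coefficient in $t$ of the maps taking $b$ into the orbit $Ky$ is
$$\frac{[K:G_y]}{\sharp K}\sum_{u_l(b)=y}\epsilon_l\sigma_l=\pm m(y)\in R .$$

Sort the remaining points $b$ according to the equivalence relation $u_i(b)=u_l(b)$ on $I_L$, and let $Z$ be the closure of one of the resulting finitely many open sets. Equivalent maps have the same Taylor field along $Z$. So the coefficients of $\rho_Z(t)$ are sums of numbers $\pm m(y)$. The sets $Z$ cover $B$.
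\end{proof}

\subsection{Clearing Denominators}

\begin{prop}\label{flat}
Let a finite group $K$ act linearly on an sc-Banach space $E$, and let $\cU$ be a finite invariant set of smooth maps $B\to E$. Let $t$ be an $R$-integral combination of elements of $\cU$. Then there is an $R$-linear combination $t^*$ of smooth maps $w:B\to E$ such that
\begin{itemize}
\item[(1)] $w(b)$ lies in the convex hull of $\{u(b)\mid u\in\cU\}$ for all $b\in B$;
\item[(2)] $\rho_{\{b\}}(t^*)=\rho_{\{b\}}(t)$ for all $b\in B$.
\end{itemize}
\end{prop}

\begin{proof}
Fix a nonempty closed set $Z\subset B$. We first construct an equivariant assignment $u\mapsto u'$, for $u\in\cU$, such that the maps $u'$ are smooth, satisfy (1), and have the following properties.
\begin{itemize}
\item[(a)] $u'\equiv_Zu$.
\item[(b)] If $u\equiv_Zv$, then $u'=v'$.
\item[(c)] For every $b\in B$, if $u\equiv_{\{b\}}v$, then $u'\equiv_{\{b\}}v'$.
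\end{itemize}

Let $d$ be the distance from $Z$, and let $(\chi_\nu)$ be a Whitney partition of unity on the complement of $Z$, see \cite[Chapter VI]{St}. It is locally finite, its supports have bounded overlap, and for $b\in\supp\chi_\nu$ we have
$$\operatorname{diam}\supp\chi_\nu\le c_0\,d(b),\qquad|\partial^\gamma\chi_\nu(b)|\le c_\gamma\,d(b)^{-|\gamma|}.$$
Let $B_\nu$ consist of $B\cap\supp\chi_\nu$ and of one point of $Z$ nearest to $\supp\chi_\nu$. Let $\sim_\nu$ be the equivalence relation on $\cU$ generated by having the same Taylor series at some point of $B_\nu$. Denote by $u_\nu$ the average of the $\sim_\nu$-class of $u$, and put
$$u'=\sum_\nu\chi_\nu u_\nu\quad\text{on }B\setminus Z,\qquad u'=u\quad\text{on }Z.$$
This assignment is equivariant and satisfies (1).

If $b\in B\cap\supp\chi_\nu$, then all points of $B_\nu$ lie within a fixed multiple of $d(b)$ from $b$. Two equivalent maps are joined by at most $\sharp\cU$ generating steps. Taylor's formula on the convex set $B$ therefore gives
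$$|\partial^\gamma(u_\nu-u)(b)|_m\le c_{\gamma,m,p}\,d(b)^p$$
for all $\gamma$, all levels $m$ and all $p$, uniformly in $\nu$. The same estimates follow for $u'-u=\sum\chi_\nu(u_\nu-u)$. Hence $u'-u$ is smooth on $B$ and vanishes to infinite order on $Z$, which is (a).

Property (b) holds because every $B_\nu$ meets $Z$. For $b\in Z$, property (c) follows from (a). If $b\notin Z$ and $u\equiv_{\{b\}}v$, then $u_\nu=v_\nu$ whenever $b\in\supp\chi_\nu$, so $u'=v'$ near $b$.

Now let $B=Z_1\cup\dots\cup Z_q$, where each $\rho_{Z_j}(t)$ has coefficients in $R$. We regard formal sums as combinations of $K$-orbits of maps. Starting from $t_0=t$, we construct sums $t_j$ such that $t-t_j$ has coefficients in $R$ and $\rho_{Z_l}(t_j)=0$ for $l\le j$.

Given $t_{j-1}$, apply the above construction with $Z=Z_j$ to the finite invariant set of all maps obtained so far, and put $t_j=t_{j-1}-t_{j-1}'$. The vector $\rho_{Z_j}(t_{j-1})$ has coefficients in $R$, since it differs from $\rho_{Z_j}(t)$ by such a vector. By (b), $t'_{j-1}$ is obtained from this vector by a map of basis elements, so it has coefficients in $R$. By (a), $\rho_{Z_j}(t_j)=0$. For $l<j$, property (c) shows that $\rho_{Z_l}(t'_{j-1})$ is a linear image of $\rho_{Z_l}(t_{j-1})=0$. This completes the induction, and we take $t^*=t-t_q$.
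\end{proof}

\section{Branched Integration}

\subsection{Cycles and Theorem \ref{B}}\label{proofB}

We prove (1) in three steps.

\emph{Step 1: Rational chains.} Every point of $S$ has a neighborhood over which $S$ and $\partial S$ are represented by $\Q$-chains carried by $S$ and $\partial S$. By Lemma \ref{cut} and compactness, there are finitely many such neighborhoods $V_j$ and smooth functions $f_j\ge0$ on $S$ such that $f_j$ vanishes outside $V_j$ and $\max_jf_j>1$. Put $f=(f_1,\dots,f_m)$. The sets $f^{-1}(D_j)\subset V_j$ defined by \eqref{Dj} cover $S$, and for generic $\theta$ their overlaps have measure zero.

Restrict the $j$-th local chains to $D_j$ and sum over $j$. This gives $\Q$-chains $c_0\simeq S$ and $e_0\simeq\partial S$, carried by $S$ and $\partial S$. By Lemma \ref{bdry}, $\partial c_0\simeq e_0$.

\emph{Step 2: Coefficients in $R$.} We find $R$-chains $c_1\simeq F_*c_0$ and $e_1\simeq F_*e_0$, carried by $W$ and by $W\cap|\partial Y|$. If $R=\Q$ there is nothing to do.

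In general, we take the local chains in Step 1 from Proposition \ref{packets}. For $x\in\supp\Theta$, choose a chart at $F(x)$, a linear one if possible. Choose a convex neighborhood of $0$ in its partial quadrant which $r$ maps into a uniformizer lying over $W$. We take the packets at $x$ so small that their images under $F$ lie in this convex set. After this we choose the functions $f_j$.

For a packet $(B,B^\partial,K,t)$, the sum $\hat t=(F,f)\circ t$ of maps into $Y\times\R^m$ is $K$-invariant and $R$-integral. Here $K$ acts through $F:G_x\to G_{F(x)}$. If $Y$ is linear at $F(x)$, we apply Proposition \ref{flat} to $\hat t$. Otherwise $\sharp G_{F(x)}$ is invertible in $R$. By invariance, the coefficient of a Taylor field in $\hat t$ is the coefficient of its orbit divided by the length of the orbit. So $\hat t$ is $R$-integral for the trivial group, and we apply Proposition \ref{flat} with this group.

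In both cases we compose the resulting maps with $r\times\id$. This fixes the original maps and preserves property (2) of Proposition \ref{flat}. We obtain an $R$-linear combination $t^*$ of smooth maps from $B$ into $Y\times\R^m$, lying over $W$.

The pull-back of a test form at $b$ depends only on the $K$-orbit of the $1$-jet at $b$. Hence $t^*|B\simeq\hat t|B$ and $t^*|B^\partial\simeq\hat t|B^\partial$. On a facet in $B^\partial$, all maps of $\hat t$ take their values in one face, because $F$ is face preserving. Convex combinations and $r$ preserve this face, so $t^*|B^\partial$ lies over $\partial Y$.

Now restrict the chains $t^*|B$ and $t^*|B^\partial$ belonging to $V_j$ to $Y\times D_j$, for generic $\theta$, and project them to $Y$. Their sums are the required chains $c_1$ and $e_1$.

\emph{Step 3: The boundary.} By Lemma \ref{bdry} we have $\partial c_1\simeq F_*\partial c_0\simeq e_1$, and so $\partial e_1$ is null. By Proposition \ref{acyc} we can subtract from $e_1$ a null chain carried by $W\cap|\partial Y|$ and obtain a cycle $e$. (If $n=1$, then $e_1$ is already a cycle.) Then $\partial c_1-e$ is a null cycle, and hence the boundary of a null chain $w$ carried by $W$. The chain $c=c_1-w$ satisfies $c\simeq F_*c_0$ and $\partial c=e\simeq F_*e_0$. This proves (1).

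To prove (2), let $y$ be regular. In a small uniformizer $U$ at $y$, the support is a manifold $M_1$ fixed pointwise by $G_y$. Averaging a linear map over $G_y$ gives an invariant sc-smooth map $\lambda:U\to\R^n$ which embeds $M_1$, after shrinking $U$. Restrict the measures of $\lambda^*\vol$ to a smaller invariant neighborhood $V$ of $y$, and push them forward by $\lambda$. For $S$ we obtain the density $\pm m(y)$ on $\lambda(M_1\cap V)$. For $c$, the change of variables formula shows that the density is almost everywhere a finite signed sum of coefficients of $c$. Hence $m(y)\in R$. \qed

\begin{rem}
For $R=\Q$ and $F=\id$ we have used only that $r$ preserves $\partial C$, and that the branches are manifolds with corners whose boundaries lie in $\partial X$. So Theorem \ref{A} also holds in the tame setting of \cite{Book}. If $n=1$, then $\partial c_0=e_0$, since null $0$-chains vanish. In this case we can take $c=c_0$, which is carried by $S$.
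\end{rem}

\subsection{Proofs of Theorem \ref{A} and Corollary \ref{cor}}

\begin{lem}\label{mfd}
Let $c$ be an $n$-dimensional $\Z$-chain in an ep-groupoid $Y$. There are a compact oriented $n$-manifold $M$ and a locally liftable map $\phi$, sending $M$ and $\partial M$ into the carriers of $c$ and $\partial c$, such that
$$\int_M\phi^*\omega=\kappa_n\int_c\omega,\qquad\int_{\partial M}\phi^*\tau=\kappa_n\int_{\partial c}\tau$$
for all test forms. If $\kappa_n$ is replaced by a suitable multiple, $\phi$ can be taken to be a generalized map.
\end{lem}

\begin{proof}
The classes of the simplices of $c$ and of their iterated faces are the cells of a finite $\Delta$-complex $P$, with an obvious map $p:P\to|Y|$. Let $Q$ be the subcomplex generated by $\partial c$. Thom's theorem gives a map $g:(M,\partial M)\to(P,Q)$ representing $\kappa_n[c]$. We may assume that $g$ is simplicial, from a smooth triangulation of $M$ to the second barycentric subdivision of $P$.

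Since $\dim P\le n$ and $\dim Q<n$, the image of the fundamental cycle of $M$ \emph{equals} the subdivision of $\kappa_nc$. On each simplex $\Delta$ of $M$, the map $p\circ g$ has a smooth lift $\psi_\Delta$. So the two formulas hold for $p\circ g$, if we integrate simplex by simplex.

Let $(\chi_a)$ be a smooth partition of unity on $M$, indexed by the vertices and supported in their open stars. Put $k=\sum\chi_a\,a:M\to M$. The open sets
$$O_\Delta=M\setminus\bigcup_{a\notin\Delta}\supp\chi_a$$
cover $M$, and $k$ maps $O_\Delta$ smoothly into $\Delta$. Hence $\phi=p\circ g\circ k$ has the smooth local lifts $\psi_\Delta\circ k$. The map $k$ sends every simplex smoothly into itself, so it has degree one on each of them and does not change the integrals. This proves the first assertion.

For the second, choose a representative $\alpha$ of each cell of $P$. An \emph{arrow} $\alpha\to\alpha'$ is a proper face inclusion $\iota$ together with a smooth morphism-valued map from $\alpha$ to $\alpha'\circ\iota$. Let $P'$ be the $\Delta$-complex whose cells are the strings of arrows $\alpha_0\to\dots\to\alpha_j$. Forgetting the morphisms maps $P'$ onto the barycentric subdivision of $P$.

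The automorphism group of $\alpha$ is finite, and it acts simply transitively on the arrows $\alpha\to\alpha'$ over a given $\iota$. Therefore composition with a fixed arrow is a bijection between such sets of arrows. It follows that sending a cell to the average of the cells above it is a rational chain map. It lifts the subdivision of $c$ to a chain in $P'$ whose boundary lies over $Q$. We apply the preceding construction to an integral multiple of this chain.

We lift the cell $\alpha_0\to\dots\to\alpha_j$ to $Y$ by means of $\alpha_j$. The arrows then provide morphism-valued maps from $\psi_{\Delta'}$ to $\psi_\Delta|\Delta'$ for all faces $\Delta'\subset\Delta$, and these are compatible with composition. Since $O_\Delta\cap O_{\Delta'}=O_{\Delta\cap\Delta'}$, we define the transition between two local lifts by comparing both with $\psi_{\Delta\cap\Delta'}\circ k$. On a triple overlap all comparisons factor through the triple intersection, which gives the cocycle condition.
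\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{B} with $R=\Q$ and $F=\id$, clear denominators, and use Lemma \ref{mfd}. The integrals of all test forms agree, and hence so do the measures.

For uniqueness, a fine triangulation turns any triple $(N,M,\phi)$ into a $\Q$-chain $c\simeq S$ with $\partial c$ carried by $|\partial X|$. If $c'$ is a second such chain, then $\partial c-\partial c'$ is a null cycle. By Proposition \ref{acyc} it equals $\partial e$ for a null chain $e$ carried by $W\cap|\partial X|$, and the null cycle $c-c'-e$ bounds in $W$. So $c$ and $c'$ define the same relative class.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{B}(1) to $N_\Theta\Theta$ with $R=\Z$, and then Lemma \ref{mfd}. Conversely, a fine triangulation turns a locally liftable map into a $\Z$-chain with the same integrals. So if $F=\id$, Theorem \ref{B}(2) applied to $N\Theta$ shows that $N_\Theta$ divides every admissible $N$.
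\end{proof}

\section{Examples}

\subsection{A Solution Set of Infinite Genus and Theorem \ref{C}(1)}

In $S^2=\C\cup\{\infty\}$ consider the slits $I_j=[0,1]+i/j$ for $j\ge1$, and $I_\infty=[0,1]$. Let $\Omega$ be the complement of their union. The product
$$p(\zeta)=\prod_{j\ge1}\frac{\zeta-i/(2j-1)}{\zeta-i/(2j)}$$
converges on $\Omega$ to a holomorphic function without zeros. Its winding number around each $I_j$, $j<\infty$, is $\pm1$. If $V\subset\C$ is a disc of diameter less than $1$, every slit leaves $V$. So a loop in $V\cap\Omega$ winds around no point of any slit, and $p$ has a square root on $V\cap\Omega$. It also has one near $\infty$.

Let $g=\sum\delta_l\chi_l$, where the functions $\chi_l\ge0$ are smooth and supported in closed discs in $\Omega$, and the sets $\{\chi_l>0\}$ form a locally finite cover of $\Omega$. Choose $\delta_l>0$ so small that $\|\delta_l\chi_l\sqrt p\|_{C^l}\le2^{-l}$. Then the local functions $\pm g\sqrt p$, extended by zero over the slits, are smooth.

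With weights $1/2$, these functions define a multisection of the trivial line bundle over $S^2\times\C$. It perturbs the section $(\zeta,y)\mapsto y$ transversally, and the solution set is
$$S_2=\{(\zeta,y)\mid y^2=g(\zeta)^2p(\zeta)\}.$$
We orient its branches by the projection to $S^2$, and put $S=S_2\times T^{n-2}$. The integral over $S$ of the volume form of $S^2\times T^{n-2}$ is positive, so $[S]\ne0$.

Fix $k\ge1$. Collapse each of $I_1,\dots,I_{2k+1}$ to a point. Also collapse a closed rectangle which is disjoint from them and contains all the other slits. The quotient is a sphere with $2k+2$ marked points, and the quotient map has degree one.

Away from the marked points, $S_2$ is a double covering. Its monodromy is nontrivial around the first $2k+1$ points, and hence around the last one too. Its completion is therefore a closed oriented surface $\Sigma_k$ of genus $k$. Every marked point has a single preimage in $\Sigma_k$, so the quotient map lifts to a continuous map $S_2\to\Sigma_k$.

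Suppose that some class in $H_n(S;\Q)$ has nonzero image in $H_n(X;\Q)=H_n(S^2\times T^{n-2};\Q)$. It is the image of a class in a finite complex $P$. For every $k$, the composition $P\to S\to\Sigma_k\times T^{n-2}$ then hits a nonzero multiple of the fundamental class. By Poincar\'e duality it is injective on rational cohomology. Thus $\dim H^1(P;\Q)\ge2k$ for all $k$, which is impossible. \qed

\subsection{A Nonlinear Involution and Theorem \ref{C}(2)}\label{ex2}

Let $E_m$ be the Hilbert space of real sequences $y=\sum_{l\ge1}y_le_l$ with $\sum4^{lm}y_l^2<\infty$. We identify $\C$ with the span of $e_1$ and $e_2$.

In a coordinate patch of $S^2$ choose disjoint round discs $D_j$ whose radii satisfy $\sum r_j=\infty$. In polar coordinates $(\varrho,\vartheta)$ on $D_j$, let $A_j=\{r_j/4<\varrho<r_j/2\}$, and put $\Omega=\bigcup A_j$. Let $\beta_1,\beta_2,\beta_3$ be smooth functions of $\vartheta\in[0,2\pi]$ which rise from $0$ to $1$ on three disjoint closed subintervals of $(0,2\pi)$ and are locally constant elsewhere. For the four vectors $\epsilon\in\{0,1\}^3$ with even sum, put
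$$z_\epsilon=g\exp\Bigl(i\pi\sum_k\epsilon_k\beta_k(\vartheta)\Bigr)\quad\text{on }\Omega,\qquad z_\epsilon=0\quad\text{elsewhere}.$$
Here $g:S^2\to[0,1]$ is a sum of bump functions and is positive exactly on $\Omega$. We take the bump functions so small that $g$ and all the $z_\epsilon$ are smooth.

\emph{The involution.} Let $\gamma$ be a smooth function with $\gamma(0)=1$ which vanishes on $[1,\infty)$. For $b\in S^2$ and $z\in E_0$ define
$$P(b,z)=\delta\sum_{l\ge1}2^{-l/g(b)}\,\gamma(l^2|z|_0^2)\,e_l ,$$
where $2^{-l/0}=0$. Near a point with $z\ne0$ the sum is finite. The derivatives of $\gamma(l^2|z|_0^2)$ grow polynomially in $l$. The derivatives of $s\mapsto2^{-l/s}$ on $[0,s_0]$ are $O(2^{-l\mu})$ for every $\mu<1/s_0$. Hence $P$ is a smooth map into $E_m$ on the open set
$$O_m=\{(b,z)\in S^2\times E_0\mid z\ne0\text{ or }m\,g(b)<1\}.$$
Moreover, $P(b,0)\in E_m$ if and only if $m\,g(b)<1$.

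For small $\delta>0$ we have $\|D_zP\|\le1/2$ on level $0$. Then $h_b(z)=z+P(b,z)$ is a diffeomorphism of $E_0$, and $z=z(b,y)=h_b^{-1}(y)$ is smooth on $S^2\times E_0$. Since $P$ is even in $z$, the involution which changes $z$ to $-z$ is
$$\varphi(b,y)=\bigl(b,\,2P(b,z(b,y))-y\bigr).$$
If $y\in E_m$, then $(b,z(b,y))\in O_m$, because $z=0$ implies $y=P(b,0)$. So $\varphi$ is smooth on every level, and therefore sc-smooth. Its fixed points are given by $z=0$. Over $\Omega$ they are not smooth points, so \emph{$z\neq0$ at every smooth point over $\Omega$}.

\emph{The branches.} The eight maps $b\mapsto(b,h_b(\pm z_\epsilon(b)))$ are smooth into every level, because $(b,\pm z_\epsilon(b))\in O_m$ for all $m$. They are permuted by $\varphi$. Their images, oriented by $S^2$ and weighted by $1/2$, define $\Theta$.

At a point of $\Omega$, the value $z_\epsilon^2$ depends on at most one entry of $\epsilon$. Each value of this entry is taken by two of the four vectors. So over $\Omega$ the function $\Theta$ takes the values $1$ and $2$ on its support, and the isotropy there is trivial. Elsewhere on the support we have $\Theta=4$, and the isotropy has order $2$. Thus $N_\Theta=1$.

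\emph{The obstruction.} Suppose that a $\Z$-chain $c$ has the same integrals as $S$. The edges of its simplices project to finitely many curves of finite length in $S^2$. A curve which meets $A_j$ either lies in $D_j$ or has length at least $r_j/2$ inside $D_j$. Since $\sum r_j=\infty$, some $A_j$ is missed by all the edges.

Choose $\varrho_0\in(r_j/4,r_j/2)$ which is a regular value of $\varrho$ on all simplices of $c$. Its preimage consists of finitely many circles, and $z\ne0$ along them. By compactness, some finite dimensional coordinate projection of $z$ is nonzero along them. A generic real linear map from this coordinate space to $\C$ then gives a bounded map $\ell:E_0\to\C$ which is an isomorphism on $\C$, and for which $\ell(z)\ne0$ along the circles.

Let $\chi$ be a smooth function of integral one supported close to $\varrho_0$, and put
$$\omega=\frac1{2\pi}\,\chi(\varrho)\,d\varrho\wedge d\arg\ell(z).$$
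We cut off $\omega$ by a function of $|\ell(z)|$ which vanishes near $0$, without changing it along $c$ and $S$. The result is an invariant sc-differential form.

By Fubini's theorem, $\int_c\omega$ is an integral combination of winding numbers, and hence an integer. On the other hand, the four maps $z_\epsilon$ have the winding numbers $0,1,1,1$. So \eqref{meas} gives
$$\int_S\omega=\pm\tfrac12\cdot\tfrac12\cdot2\,(0+1+1+1)=\pm\tfrac32 .$$
This contradiction completes the proof of Theorem \ref{C}. \qed

\section{Appendix}

\subsection{Faces of Branches in Good Position}

We recall the definition from \cite{HWZ2}. A finite dimensional smooth subspace $L\subset E$ is in good position if $L\cap C$ has nonempty interior in $L$, and there are an sc-complement $L^\perp$ and a constant $\varepsilon>0$ such that
$$q+q'\in C\iff q\in C\qquad\text{for }q\in L,\ q'\in L^\perp,\ |q'|\le\varepsilon|q|.$$
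It is shown there that $L\cap C$ is then a partial quadrant in $L$. In a suitable chart, a branch through $x$ is parametrized by $q\mapsto q+A(q)$ on a neighborhood of $0$ in $L\cap C$, where $A$ takes its values in $L^\perp$ and satisfies $A(0)=0$ and $DA(0)=0$.

\begin{lem}\label{faces}
Let $L$ be the tangent space at $x$ of a branch. In any chart at $x$ there are coordinates $v_j$, $j\in J$, whose restrictions to $L$ are independent and define the cone $L\cap C$. They can be chosen so that they are boundary coordinates at $x$ on every branch tangent to $L$ at $x$.
\end{lem}

\begin{proof}
By corner recognition \cite{HWZ1}, a change of charts permutes the local faces. It therefore permutes the differentials $dv_j$ on $T_xX$, up to positive factors. So, given a branch, we may use a chart in which it has the above form, provided our choice of $J$ depends only on $L$.

Let $n\ge2$, and let $q\ne0$ be a relative interior point of a facet of $L\cap C$. Near $q$, the quadrant $C$ is the product of a half-space of $L$ with $L^\perp$. Hence exactly one coordinate $v_j$ vanishes at $q$. It vanishes on the facet and on $L^\perp$, but not on $L$. Thus $j$ is determined by the facet, and $v_j\circ(\id+A)=v_j$ on $L\cap C$. Let $J$ be the set of these indices.

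If $n=1$ and $L\cap C$ is a ray, any one coordinate which does not vanish on $L$ will do. If $L\cap C=L$, we take $J=\emptyset$.
\end{proof}

\end{document}
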